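\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}
\newtheorem{exa}{Example}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\bsigma}{\bar{\sigma}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\bz}{\bar{z}}

\title{Penal Codes for Subgame-Perfect Equilibria\\
\large A short proof of $\NP$-completeness in parity and mean-payoff games}
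\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brice, Raskin, and van den Bogaard proved that the constrained existence problem of subgame-perfect equilibria is $\NP$-complete in co-Büchi, parity, and mean-payoff games, and that the last result extends to $\epsilon$-subgame-perfect equilibria.
Their proof goes through the fixed points of a negotiation function and three kinds of auxiliary games.
In the mean-payoff case, it also needs a bound on the size of the least fixed point.

We give a shorter, direct proof of the whole statement.
An equilibrium is summarized by one punishment for each player and each vertex, which we obtain by applying positional determinacy to an ordinary parity or mean-payoff game.
In the mean-payoff case, the algorithm guesses only lassos and sets of vertices, and leaves all the numbers to a single linear program.
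\end{abstract}

\section{Introduction}

A sanction deters nobody if those who must apply it would rather not.
Agents who share a road or a power grid therefore need an agreement that remains in everyone's interest after it has been broken.
In game theory, such an agreement is a \emph{subgame-perfect equilibrium}, or SPE.
If each agent is allowed to gain up to $\epsilon$ by disobeying, it is an $\epsilon$-SPE.

The \emph{constrained existence problem} asks whether a game played on a finite graph has such an equilibrium in which each player's payoff lies in a prescribed interval.
We give a new proof of the following theorem, due to Brice, Raskin, and van den Bogaard~\cite{parity,meanpayoff}, and central to Brice's thesis~\cite{thesis}.

\begin{thm}\label{thm:main}
The constrained existence problem of $\epsilon$-SPEs, where the rational number $\epsilon \geq 0$ is part of the input, is $\NP$-complete in mean-payoff games, in parity games, and in co-Büchi games.
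In each class, it is already $\NP$-hard when $\epsilon = 0$, no lower threshold is finite, and only one upper threshold is finite.
\end{thm}

The difficult part is membership in $\NP$ for mean-payoff games.
An equilibrium may need infinite memory, and a player who gains nothing from any single deviation may still gain from infinitely many.

\subsection{Related works}

\paragraph{The negotiation function.}
The known proof characterizes equilibrium outcomes by the fixed points of the \emph{negotiation function}~\cite{lmcs}, which builds on work of Flesch and Predtetchinski~\cite{FP17}.
For mean-payoff games, it then has four further stages~\cite{thesis}.
It shows that the infimum defining that function is attained, using a \emph{concrete} negotiation game.
It bounds the size of the least $\epsilon$-fixed point, through unions and intersections of polyhedra.
It bounds the size of a description of the outcome.
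Finally, it certifies fixed points with a \emph{reduced} negotiation game.
A recent paper~\cite{weak} surveys this method and carries it over to weak SPEs, again with a size bound on the labeling that is guessed.

We use none of those results, but we keep several ideas from them: a game between a Prover and a Challenger, a stationary strategy that leaves one proposal per vertex, the deviation graph, the shortening of plays in parity games, and punishments whose length is quadratic in the elapsed time.

\paragraph{Simple punishments.}
The principle of restarting a fixed punishment after each deviation, and the name \emph{penal code}, come from Abreu's work on repeated games~\cite{Abreu}.
On graphs, Brihaye, Bruyère, Goeminne, and Raskin~\cite{BBGR} certify weak SPEs with one lasso per player and vertex; infinite deviations play no role there.
Games in which Prover announces payoffs and then proposes edges one at a time appear in~\cite{Meunier,BGMR}, for finitely many payoffs.

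\paragraph{Payoff vectors and hardness.}
The linear description of mean-payoff vectors in Lemma~\ref{lm:flows} is due to Ummels and Wojtczak~\cite{UW}; see also~\cite{CDEHR}.
The hardness reduction is that of Ummels~\cite{Ummels,GU}, in the form used in~\cite{thesis}.
We prove both for completeness, and claim no novelty for them.

\subsection{Structure and contributions}

Section~\ref{sec:background} gives the definitions, and Section~\ref{sec:hardness} the lower bound.
Section~\ref{sec:tools} introduces two elementary tools.
Section~\ref{sec:parity} treats parity games, where the gain over~\cite{parity} is that the negotiation function disappears.
Section~\ref{sec:mp} treats mean-payoff games, where the simplification rests on three points.
\begin{itemize}
\item Prover announces in advance the set of vertices that a punishment may visit.
The incentives of all players then become linear constraints attached to that set, and what remains is a classical mean-payoff game with one weight per edge.
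The certificate is read off a stationary optimal strategy of that game.
\item All infinite deviations are handled by one estimate, on the time window from $t$ to $t + t^2$.
\item No number is guessed, so no size bound has to be proved.
\end{itemize}
Besides the $\NP$-hardness of \textsc{Sat}, we rely on three classical results: positional determinacy, Karp's algorithm, and polynomial-time linear programming.

\section{Background}\label{sec:background}

\subsection{Games and equilibria}

A \emph{game} consists of a finite set $\Pi$ of players, a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_{i \in \Pi}$ of $V$, an initial vertex $v_0$, and a payoff function $\mu = (\mu_i)_{i \in \Pi}$.
That function maps every \emph{play}, i.e.\ every infinite path, to a vector of $\RR^\Pi$.
A \emph{history} is a finite path from $v_0$.
We delete the vertices that cannot be reached from $v_0$, and write $n$ for the number of remaining ones.

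For a path $\pi$, the sets $\Occ(\pi)$ and $\Inf(\pi)$ contain the vertices that it visits at least once and infinitely often, respectively.
The path is \emph{inside} $U \subseteq V$ if $\Occ(\pi) \subseteq U$.
We write
\[ \Succ_i(U) = \{ w \in V \mid uw \in E \text{ for some } u \in U \cap V_i \} \]
for the set of vertices to which player $i$ can move from $U$.
It may intersect $U$.

\begin{defi}[Parity, mean-payoff]
In a \emph{parity game}, each player $i$ has a coloring $\kappa_i : V \to \NN$.
Their payoff $\mu_i(\pi)$ is $1$ if $\min \kappa_i(\Inf(\pi))$ is even, and $0$ otherwise.
In a \emph{co-Büchi game}, all colors are moreover $1$ or $2$.
In a \emph{mean-payoff game}, each player $i$ has rewards $r_i : E \to \QQ$, and
\[ \mu_i(\pi) = \liminf_{t \to \infty} \frac{1}{t} \sum_{k < t} r_i(\pi_k \pi_{k+1}). \]
We then write $R$ for the largest absolute value of a reward.
\end{defi}

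All these payoffs are bounded, and do not change when a finite prefix is removed from a play.
We use this fact without further mention.

A \emph{strategy profile} $\bsigma$ prescribes, after each history $h$, a successor of its last vertex $\last(h)$.
We write $\pi_h$ for the play from $\last(h)$ that results when everyone obeys $\bsigma$ after $h$; the \emph{outcome} of $\bsigma$ is $\pi_{v_0}$.
A path from $\last(h)$ is \emph{open to player $i$ after $h$} if, when it is played after $h$, all its moves from vertices outside $V_i$ are those that $\bsigma$ prescribes.
The best that player $i$ can hope for after $h$ is
\[ \beta_i(h) = \sup \{ \mu_i(\chi) \mid \chi \text{ is a play open to } i \text{ after } h \}. \]

\begin{defi}[$\epsilon$-SPE]
The profile $\bsigma$ is an \emph{$\epsilon$-SPE} if $\beta_i(h) \leq \mu_i(\pi_h) + \epsilon$ for every history $h$ and every player $i$.
An \emph{SPE} is a $0$-SPE.
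\end{defi}

\begin{prob}[Constrained existence]
Given a game, a rational number $\epsilon \geq 0$, and thresholds $\bx, \by \in (\QQ \cup \{\pm\infty\})^\Pi$, is there an $\epsilon$-SPE whose outcome $\pi$ satisfies $\bx \leq \mu(\pi) \leq \by$?
\end{prob}

\subsection{Two-player zero-sum games}

Consider a finite graph without dead ends, whose nodes, called \emph{states}, are shared between Prover and Challenger.
The payoff of an infinite path is either the limit inferior of the averages of real edge weights, or the parity payoff of a coloring of the states.
Prover minimizes it.
For a strategy $\tau$ of Prover and a state $s$, let $\val(\tau, s)$ be the supremum of the payoffs of the infinite paths from $s$ that are compatible with $\tau$.
A strategy is \emph{stationary} if its choices depend only on the current state.

\begin{lem}[Positional determinacy~\cite{EM,EJ}; see also~\cite{BSV,GZ}]\label{lm:positional}
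Prover has a stationary strategy $\tau^\star$ such that $\val(\tau^\star, s) \leq \val(\tau, s)$ for every state $s$ and every strategy $\tau$.
\end{lem}

\section{Hardness}\label{sec:hardness}

One reduction serves for all three classes.

\begin{lem}\label{lm:hardness}
The constrained existence problem is $\NP$-hard in co-Büchi games and in mean-payoff games, even with $\epsilon = 0$ and with only one finite threshold, which is an upper one.
\end{lem}

\begin{proof}
Let $C_1 \wedge \dots \wedge C_q$ be a formula in conjunctive normal form, with nonempty clauses.

\emph{Construction.}
The players are the variables, Solver, and Witness.
The vertices are the clauses, the pairs $(C_k, L)$ where $L$ is a literal of $C_k$, and a sink $\bot$ with a loop.
The initial vertex is $C_1$.
There are edges from $C_k$ to each $(C_k, L)$, from $(C_k, L)$ to $C_{k+1}$ (indices modulo $q$), and from each $(C_k, \neg x)$ to $\bot$.
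Player $x$ controls the vertices $(C_k, \neg x)$, and Solver controls all the others.

The vertices $(C_k, x)$ are \emph{bad} for player $x$.
Every vertex except $\bot$ is bad for Witness, and none is bad for Solver.
In the co-Büchi version, a player's bad vertices have color $1$ and the others color $2$.
In the mean-payoff version, an edge gives a player the reward $0$ if it enters one of their bad vertices, and $1$ otherwise.
We require that Witness get at most $0$, which means that the outcome avoids $\bot$.

\emph{If the formula is satisfiable, the instance is positive.}
Fix a satisfying valuation.
Let Solver always choose a true literal, and let player $x$ move to $\bot$ exactly when $x$ is true.
The outcome avoids $\bot$.
After any history $h$, each player who controls a vertex of $\pi_h$ gets the maximal payoff $1$.
Indeed, Solver always does, a true variable moves to $\bot$, and the bad vertices of a false variable are never chosen.
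The other players cannot alter $\pi_h$, so the profile is an SPE.

\emph{If the instance is positive, the formula is satisfiable.}
Let $\pi$ be an SPE outcome that avoids $\bot$, and declare $x$ true when $\mu_x(\pi) < 1$.
Each clause $C_k$ is visited every $2q$ steps, so some vertex $(C_k, L)$ is visited with positive upper frequency.
If $L = x$, then $\mu_x(\pi) < 1$ in both versions.
If $L = \neg x$, then player $x$ could get $1$ by moving to $\bot$, hence $\mu_x(\pi) = 1$.
Either way, the literal $L$ is true.
\end{proof}

\section{Ceilings and deviation graphs}\label{sec:tools}

\subsection{The ceilings of an equilibrium}

Given an $\epsilon$-SPE, the \emph{ceiling} of player $i$ at the vertex $v$ is the real number
\[ \lambda_i(v) = \inf \{ \beta_i(h) \mid \last(h) = v \}. \]
Ceilings resemble the requirements of~\cite{lmcs}, but we need only the following facts about them.

\begin{lem}\label{lm:ceilings}
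For every history $h$ and every player $i$:
\begin{enumerate}
\item[(a)] $\mu_i(\pi_h) \leq \beta_i(h) \leq \mu_i(\pi_h) + \epsilon$;
\item[(b)] if $g$ extends $h$ by a path open to $i$ after $h$, then $\beta_i(g) \leq \beta_i(h)$;
\item[(c)] if $w \in \Succ_i(\Occ(\pi_h))$, then $\lambda_i(w) \leq \beta_i(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
Point~(a) holds by definition.
For~(b), every play open to $i$ after $g$ is a suffix of a play open to $i$ after $h$.
For~(c), extend $h$ along $\pi_h$ up to a vertex $u \in V_i$ with $uw \in E$, then to $w$, and apply~(b).
\end{proof}

\subsection{Deviation graphs}

A \emph{lasso} is an ultimately periodic play, given by a finite prefix and a cycle.
Its \emph{positions} are the places in that finite description.
Each position is labeled by a vertex and has a next position, the last one being followed by the beginning of the cycle.

Suppose that a lasso $\ell^{iv}$ starting from $v$ is given for each player $i$ and each vertex $v$.
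It is meant to be followed when player $i$ deviates to $v$.

\begin{defi}[Deviation graph]
The nodes of the graph $D_i$ are the positions of the lassos $\ell^{iv}$, for $v \in V$.
Each position has an arc to the next one.
A position labeled by $u \in V_i$ also has, for each edge $uw$, an arc to the first position of $\ell^{iw}$.
We write $\gamma_i(v)$ for the supremum of $\mu_i$ over the plays that label an infinite path of $D_i$ from the first position of $\ell^{iv}$.
\end{defi}

\begin{lem}\label{lm:gamma}
In parity and mean-payoff games, the numbers $\gamma_i(v)$ are rational, and computable in polynomial time from the game and the lassos.
In mean-payoff games, there is moreover a constant $B$, depending only on the game and the lassos, such that every path of $D_i$ with $m$ arcs from the first position of $\ell^{iv}$ gives player $i$ a total reward of at most $m \gamma_i(v) + B$.
\end{lem}

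\begin{proof}
In a parity game, we have $\gamma_i(v) = 1$ exactly when, for some even color $d$, a reachable node of color $d$ lies on a cycle with no smaller color.
This is a reachability question.

In a mean-payoff game, let $\gamma$ be the largest mean reward of a reachable simple cycle, which Karp's algorithm computes in polynomial time~\cite{Karp}.
A path with $m$ arcs decomposes into simple cycles and fewer than $N$ other arcs, where $N$ is the number of nodes.
Its total reward is therefore at most $m\gamma + 2NR$.
Hence $\gamma_i(v) \leq \gamma$, and looping on a best cycle gives equality.
\end{proof}

\section{Parity games}\label{sec:parity}

In parity games, the lassos alone form the certificate.
We first make them short.

\begin{lem}\label{lm:lasso}
For every play $\pi$, there is a lasso $\ell(\pi)$ with at most $2n^2$ positions, with the same first vertex and the same set $\Inf$ as $\pi$, each prefix of which has the same last vertex and the same set $\Occ$ as some prefix of $\pi$.
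\end{lem}

\begin{proof}
The pairs $p_k = (\pi_k, \Occ(\pi_0 \dots \pi_k))$ take at most $n^2$ values, since their second components form a chain.
Consider the graph on those values whose arcs are the $p_k p_{k+1}$.
Along every path from $p_0$, the second component is the set of first components seen so far.
The values taken infinitely often are the pairs $(u, \Occ(\pi))$ with $u \in \Inf(\pi)$, and some closed walk with between $1$ and $n^2$ arcs visits exactly those.
Reach that walk from $p_0$ by a simple path, repeat it forever, and keep the first components.
\end{proof}

\begin{lem}\label{lm:parity}
A parity game has an $\epsilon$-SPE with payoff vector $\bz$ if and only if there are a lasso $\ell^0$ from $v_0$ with $\mu(\ell^0) = \bz$ and lassos $(\ell^{iv})_{i,v}$, all with at most $2n^2$ positions, such that each lasso $\ell$ among them satisfies
\begin{equation}\label{eq:parity}
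\gamma_j(w) \leq \mu_j(\ell) + \epsilon \qquad \text{for all } j \in \Pi \text{ and } w \in \Succ_j(\Occ(\ell)).
\end{equation}
\end{lem}

\begin{proof}
\emph{If the lassos exist, so does the equilibrium.}
The players follow $\ell^0$, and start following $\ell^{iw}$ whenever a player $i$ deviates to a vertex $w$.
Consider a history after which the current lasso is $\ell$, and a play open to player $j$ after it.
If that play contains no deviation, it gives $j$ the payoff $\mu_j(\ell)$.
Otherwise, its first deviation leads to some $w \in \Succ_j(\Occ(\ell))$, and the rest labels a path of $D_j$ from the first position of $\ell^{jw}$.
It then gives $j$ at most $\gamma_j(w) \leq \mu_j(\ell) + \epsilon$.

\emph{If the equilibrium exists, so do the lassos.}
Let $\mathcal{L}$ be the finite set of the lassos $\ell(\pi_h)$, where $h$ ranges over histories.
Fix a player $i$, and consider the following zero-sum parity game.
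Prover's states are the vertices.
From $v$, she moves to the first position of a lasso of $\mathcal{L}$ that starts from $v$.
Challenger's states are the positions of those lassos.
From a position labeled by $u$, he moves to the next position or, if $u \in V_i$, \emph{leaves} for any state $w$ with $uw \in E$.
Each state has the color that $\kappa_i$ gives to its vertex.

Let $h$ be a history that ends in $v$.
Starting from the state $v$, Prover keeps in mind a history $g$, initially $h$, and always chooses $\ell(\pi_g)$.
When Challenger follows a prefix of that lasso and leaves for $w$, she extends $g$ along a prefix of $\pi_g$ with the same last vertex and the same set $\Occ$, and then to $w$.
If he never leaves, she extends $g$ along the whole of $\pi_g$.
The play that she adds to $h$ is open to $i$ after $h$.
It visits infinitely often the same vertices as the play of the zero-sum game: either both are cut into infinitely many pieces with matching vertex sets, or they end with $\pi_g$ and $\ell(\pi_g)$.
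So Challenger gets at most $\beta_i(h)$.

By Lemma~\ref{lm:positional}, one stationary strategy $\tau^\star$ satisfies $\val(\tau^\star, v) \leq \lambda_i(v)$ for all $v$.
Let $\ell^{iv}$ be its choice at $v$.
Up to repeated vertices, every infinite path of $D_i$ from the first position of $\ell^{iv}$ is a play from $v$ compatible with $\tau^\star$.
Hence $\gamma_i(v) \leq \lambda_i(v)$.

Do this for every player, and let $\ell^0 = \ell(\pi_{v_0})$.
Each chosen lasso $\ell = \ell(\pi_h)$ satisfies $\mu(\ell) = \mu(\pi_h)$ and $\Occ(\ell) \subseteq \Occ(\pi_h)$.
For $w \in \Succ_j(\Occ(\ell))$, Lemma~\ref{lm:ceilings} then gives $\gamma_j(w) \leq \lambda_j(w) \leq \beta_j(h) \leq \mu_j(\ell) + \epsilon$.
\end{proof}

\section{Mean-payoff games}\label{sec:mp}

Lassos no longer suffice here, since a punishment may have to balance several cycles, possibly in a non-periodic way.
A punishment will therefore have two phases: a long stretch of a lasso, and then a play that pays everyone what was promised.

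\subsection{Achievable payoff vectors}

The \emph{core} of a set $U \subseteq V$ is the set of vertices that can be reached from every vertex of $U$ by a path inside $U$.
If it is nonempty, it induces a strongly connected subgraph, because a path inside $U$ that starts in the core stays in the core.
A \emph{flow} of $U$ is a probability distribution $f$ on the edges with both ends in the core, such that the mass entering each vertex equals the mass leaving it.
We write $r_i \cdot f = \sum_e r_i(e) f(e)$, and $r \cdot f = (r_i \cdot f)_{i \in \Pi}$.

Let $P(U)$ be the set of vectors $\bz \in \RR^\Pi$ for which there exist flows $(f^j)_{j \in \Pi}$ of $U$ with
\begin{equation}\label{eq:flows}
z_i = r_i \cdot f^i \leq r_i \cdot f^j \qquad \text{for all } i, j \in \Pi.
\end{equation}
This set is compact, and it is described by polynomially many linear constraints on $\bz$ and the flows.

\begin{lem}\label{lm:flows}
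\begin{enumerate}
\item[(a)] Every play $\pi$ satisfies $\mu(\pi) \in P(\Occ(\pi))$.
\item[(b)] If $\bz \in P(U)$ and $u \in U$, some play from $u$ inside $U$ has payoff vector $\bz$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $\Inf(\pi)$ is included in the core of $\Occ(\pi)$.
For each $j$, choose a sequence of prefixes of $\pi$ along which the average of $r_j$ tends to $\mu_j(\pi)$ and the edge frequencies converge.
Their limit $f^j$ is a flow, since a finite path enters and leaves each vertex equally often, up to one.
The number $r_i \cdot f^j$ is a limit point of the averages of $r_i$.
It is thus at least $\mu_i(\pi)$, with equality when $i = j$.

(b) Fix a closed walk that visits exactly the vertices of the core, based at a vertex $a$.
A flow $f$ is a nonnegative combination $\sum_c \alpha_c \mathbf{1}_c$ of simple cycles of the core.
Inserting $\lfloor m \alpha_c \rfloor$ copies of each cycle $c$ into the fixed walk gives a closed walk that uses each edge $e$ exactly $m f(e) + O(1)$ times.
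Its mean reward vector tends to $r \cdot f$ as $m$ grows.

Let $j_1, j_2, \dots$ run cyclically through $\Pi$, and choose such closed walks $C_1, C_2, \dots$ so that $C_k$ has mean reward vector $r \cdot f^{j_k} + o(1)$.
Go from $u$ to $a$ inside $U$, and then play $C_1^{N_1} C_2^{N_2} \cdots$.
Take $N_k$ so large that the $k$th block is at least $k$ times longer than everything before it and one copy of $C_{k+1}$ put together.
At the end of that block, the average reward vector is $r \cdot f^{j_k} + o(1)$.
During the next block, an unfinished copy of $C_{k+1}$ is negligible, so the average stays within $o(1)$ of the segment between $r \cdot f^{j_k}$ and $r \cdot f^{j_{k+1}}$.
Player $i$'s payoff is therefore $\min_j r_i \cdot f^j = z_i$.
\end{proof}

\subsection{Penal codes}

\begin{defi}[Plan, penal code]\label{def:code}
A \emph{plan} is a pair $(U, \bz)$ with $\bz \in P(U)$.
A \emph{penal code} consists of an initial plan $(U^0, \bz^0)$ with $v_0 \in U^0$ and, for each player $i$ and each vertex $v$, of:
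\begin{itemize}
\item a plan $(U^{iv}, \bz^{iv})$;
\item a lasso $\ell^{iv}$ from $v$, inside $U^{iv}$, with at most $n+1$ positions;
\item a real number $\lambda_i(v)$.
\end{itemize}
The code is \emph{$\epsilon$-valid} if:
\begin{enumerate}
\item[(V1)] $\lambda_j(w) \leq z_j + \epsilon$ for every plan $(U, \bz)$ of the code, every player $j$, and every $w \in \Succ_j(U)$;
\item[(V2)] $z^{iv}_i \leq \lambda_i(v)$ and $\lambda_i(w) \leq \lambda_i(v)$ for all $i$, $v$, and $w \in \Succ_i(U^{iv})$;
\item[(V3)] $\gamma_i(v) \leq \lambda_i(v)$ for all $i$ and $v$.
\end{enumerate}
\end{defi}

Condition~(V1) says that nobody can deviate to a ceiling higher than their promised payoff plus $\epsilon$.
Conditions~(V2) and~(V3) make sure that the ceilings hold, against finitely and infinitely many deviations respectively.

\begin{exa}
The following game is taken from~\cite{thesis}.
Player $1$ controls the vertex $a$, and player $2$ the vertex $b$.
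The loop on $a$ has rewards $(0,1)$, the loop on $b$ has rewards $(1,0)$, and the edges $ab$ and $ba$ have rewards $(2,2)$.
The play $(a^3b^3)^\omega$ has payoff vector $(1,1)$.
Restarting it after each deviation is not enough: player $1$ would leave $a$ at once every time, and get $3/2$ in the play $(ab^3)^\omega$.

Now let all plans be $(\{a,b\}, (1,1))$, let $\ell^{ia} = a^\omega$ and $\ell^{ib} = b^\omega$, and let all ceilings be $1$.
The only simple cycles of the deviation graphs are the two loops, so this code is $0$-valid.
In the SPE constructed below, each deviation of player $1$ is answered by a longer and longer stay in $b$.
\end{exa}

\subsection{From codes to equilibria}

\begin{lem}\label{lm:sound}
If an $\epsilon$-valid penal code exists, then there is an $\epsilon$-SPE with payoff vector $\bz^0$.
\end{lem}

\begin{proof}
\emph{Construction.}
The players maintain a current plan $(U, \bz)$, and follow a current play that is inside $U$ and has payoff vector $\bz$.
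Initially, the plan is $(U^0, \bz^0)$ and the play is given by Lemma~\ref{lm:flows}(b).
Suppose that the $t$th move since $v_0$ is a deviation of player $i$ to a vertex $w$.
The current plan then becomes $(U^{iw}, \bz^{iw})$.
The current play becomes the first $t^2$ edges of $\ell^{iw}$, followed by a play inside $U^{iw}$ with payoff vector $\bz^{iw}$, again given by Lemma~\ref{lm:flows}(b).
This defines a strategy profile on all histories, and its outcome has payoff vector $\bz^0$.

Let $h$ be a history after which the current plan is $(U, \bz)$, so that $\mu(\pi_h) = \bz$.
Let $\chi$ be a play open to player $j$ after $h$, with $\chi \neq \pi_h$.
Let $w_1, w_2, \dots$ be the vertices to which $j$ successively deviates along $\chi$.
We have $w_1 \in \Succ_j(U)$ and $w_{k+1} \in \Succ_j(U^{jw_k})$.
By~(V1) and~(V2),
\[ z_j + \epsilon \geq \lambda_j(w_1) \geq \lambda_j(w_2) \geq \cdots . \]
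It is therefore enough to prove $\mu_j(\chi) \leq \lambda_j(w_1)$.

\emph{If there are finitely many deviations.}
Let $w_k$ be the last one.
By~(V2), we have $\mu_j(\chi) = z^{jw_k}_j \leq \lambda_j(w_k) \leq \lambda_j(w_1)$.

\emph{If there are infinitely many deviations.}
Suppose that the deviation to $w_k$ is the $t$th move since $v_0$.
This deviation, and each later one, starts a lasso that remains prescribed at least until time $t + t^2$, unless another deviation interrupts it.
So, whatever player $j$ does, the next $t^2$ moves follow a path of $D_j$ from the first position of $\ell^{jw_k}$.
By Lemma~\ref{lm:gamma} and~(V3), player $j$'s average reward over the first $t + t^2$ moves is at most
\[ \frac{tR + t^2 \lambda_j(w_1) + B}{t + t^2}. \]
This bound holds for arbitrarily large $t$, and tends to $\lambda_j(w_1)$.
Since the payoff is a limit inferior, we get $\mu_j(\chi) \leq \lambda_j(w_1)$.
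\end{proof}

\subsection{From equilibria to codes}

\begin{lem}\label{lm:complete}
If there is an $\epsilon$-SPE with payoff vector $\bz^0$, then there is an $\epsilon$-valid penal code whose initial plan has the vector $\bz^0$.
\end{lem}

\begin{proof}
Let $\bsigma$ be such an $\epsilon$-SPE.
We take its ceilings as the numbers $\lambda_i(v)$.

\emph{The plans.}
For $U \subseteq V$, consider the compact set
\[ Z(U) = \{ \bz \in P(U) \mid \lambda_j(w) \leq z_j + \epsilon \text{ for all } j \in \Pi \text{ and } w \in \Succ_j(U) \}. \]
Condition~(V1) asks precisely that every plan $(U, \bz)$ satisfy $\bz \in Z(U)$.
By Lemmas~\ref{lm:ceilings} and~\ref{lm:flows}(a), every history $h$ satisfies
\begin{equation}\label{eq:inZ}
\mu(\pi_h) \in Z(\Occ(\pi_h)).
\end{equation}
In particular, we can take $(\Occ(\pi_{v_0}), \mu(\pi_{v_0}))$ as the initial plan.

Now fix a player $i$.
Let $\mathcal{U}$ be the family of the sets $\Occ(\pi_h)$.
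For $U \in \mathcal{U}$, choose a vector $\bz^U \in Z(U)$ whose $i$th coordinate is minimal, and set
\[ \theta(U) = \max \big( \{ z^U_i \} \cup \{ \lambda_i(w) \mid w \in \Succ_i(U) \} \big). \]
By~\eqref{eq:inZ} and Lemma~\ref{lm:ceilings}(a,c), every history $h$ satisfies
\begin{equation}\label{eq:theta}
\theta(\Occ(\pi_h)) \leq \beta_i(h).
\end{equation}

\emph{A zero-sum mean-payoff game.}
Prover's states are the vertices $v$ and the pairs $(v, U)$ with $v \in U \in \mathcal{U}$.
In the state $v$, she chooses a set $U \in \mathcal{U}$ that contains $v$; in the state $(v, U)$, the set is imposed.
In both cases, she proposes an edge $vw$ with $w \in U$, and moves to Challenger's state $(vw, U)$ with weight $0$.
Challenger can then:
\begin{itemize}
\item \emph{accept}, and move to $(w, U)$ with weight $2r_i(vw)$;
\item \emph{deviate}, if $v \in V_i$, and move to any state $w'$ such that $vw' \in E$, with weight $2r_i(vw')$;
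\item \emph{stop}, and move with weight $0$ to a sink whose loop has weight $\theta(U)$.
\end{itemize}
This game is finite.
It has no dead end, since every vertex belongs to some $U \in \mathcal{U}$, and has a successor in each such set.
If Challenger never stops, the two players trace a play $\chi$ of the original game, at the rate of two moves per edge, and his payoff is $\mu_i(\chi)$.

\emph{Prover can imitate $\bsigma$.}
Let $h$ be a history that ends in $v$, and start from the state $v$.
At any time, let $g$ be the history $h$ extended by the path traced so far.
Whenever Prover has to choose a set, she chooses $\Occ(\pi_g)$, and she always proposes the edge that $\bsigma$ prescribes after $g$.
These proposals are legal: as long as Challenger accepts, the traced path follows the play whose vertex set was chosen last.
Moreover, the traced path is open to $i$ after $h$.

If Challenger never stops, he thus gets at most $\beta_i(h)$.
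If he stops, let $g'$ be the value of $g$ when the current set was chosen.
He gets $\theta(\Occ(\pi_{g'})) \leq \beta_i(g') \leq \beta_i(h)$, by~\eqref{eq:theta} and Lemma~\ref{lm:ceilings}(b).
Since $h$ was arbitrary, Lemma~\ref{lm:positional} provides one stationary strategy $\tau^\star$ such that
\begin{equation}\label{eq:value}
\val(\tau^\star, v) \leq \lambda_i(v) \qquad \text{for every } v \in V.
\end{equation}

\emph{Reading the code off $\tau^\star$.}
Let $U^{iv}$ be the set $U$ that $\tau^\star$ chooses in the state $v$, and let $\bz^{iv} = \bz^U$.
Condition~(V1) holds because $\bz^U \in Z(U)$.
Challenger may stop at once, so~\eqref{eq:value} gives $\theta(U) \leq \lambda_i(v)$, which is Condition~(V2).

If Challenger always accepts, Prover goes through states $v, (u_1, U), (u_2, U), \dots$, each of which determines the next.
At most $n+1$ of them are distinct.
We take them as the positions of $\ell^{iv}$, which is then a lasso from $v$ inside $U$.
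Each arc of $D_i$ now corresponds to a proposal of $\tau^\star$, after which Challenger accepts or deviates.
Every infinite path of $D_i$ from the first position of $\ell^{iv}$ therefore gives a play from $v$ that is compatible with $\tau^\star$ and has the same payoff.
By~\eqref{eq:value}, we get $\gamma_i(v) \leq \lambda_i(v)$, which is Condition~(V3).

Doing this for every player $i$ completes the code.
\end{proof}

The zero-sum game in this proof may have exponential size and irrational weights.
That is harmless, since the algorithm never constructs it.

\section{Algorithm and complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hardness is Lemma~\ref{lm:hardness}, since co-Büchi games are parity games.

\emph{Parity and co-Büchi games.}
Guess the lassos of Lemma~\ref{lm:parity}, compute the numbers $\gamma_i(v)$ with Lemma~\ref{lm:gamma}, and check Condition~\eqref{eq:parity} and $\bx \leq \mu(\ell^0) \leq \by$.

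\emph{Mean-payoff games.}
By Lemmas~\ref{lm:sound} and~\ref{lm:complete}, the instance is positive if and only if some $\epsilon$-valid penal code satisfies $\bx \leq \bz^0 \leq \by$.
Guess the sets $U^0$ and $U^{iv}$ and the lassos $\ell^{iv}$, as in Definition~\ref{def:code}.
Compute the cores of those sets and the numbers $\gamma_i(v)$.
The remaining unknowns are the numbers $\lambda_i(v)$, the vectors of the plans, and one flow for each plan and each player.
They must satisfy the definition of flows, Condition~\eqref{eq:flows}, Conditions~(V1)--(V3), and the threshold constraints (an infinite threshold is either vacuous or unsatisfiable).
All of these are linear equalities or non-strict inequalities with rational coefficients, and the system has polynomial size.
Whether it has a real solution can be decided in polynomial time~\cite{Schrijver}.
\end{proof}

The same linear programs yield another result of~\cite{thesis}, whose original proof needs a continuity property of the negotiation function.

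\begin{cor}
In every mean-payoff game, there is a least $\epsilon \geq 0$ for which an $\epsilon$-SPE exists.
It is rational, and its size is polynomial in the size of the game.
\end{cor}

\begin{proof}
Drop the thresholds, and minimize $\epsilon \geq 0$ as one more unknown.
There are finitely many guesses, and at least one gives a feasible program, since every profile is a $2R$-SPE.
A feasible rational linear program whose objective is bounded below attains its minimum, at a rational value of polynomial size~\cite{Schrijver}.
Take the least of those values.
\end{proof}

\section*{Discussion}

The equilibria of Lemma~\ref{lm:sound} have a simple form.
After any deviation, the prescribed play depends only on who deviated, to which vertex, and at what time.
In parity games, the time is not even needed.

The proof has two limits.
It relies on payoffs being defined with a limit inferior, since one long window at a time would not bound a limit superior.
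It also does not compute the least fixed point of the negotiation function, which describes all equilibrium outcomes at once and remains of independent interest.
For Theorem~\ref{thm:main}, it is enough to certify one equilibrium.

\end{document}
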